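\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\Ef}{\mathsf E}
\newcommand{\Cf}{\mathsf C}
\newcommand{\Sf}{\mathsf S}
\newcommand{\Tf}{\mathsf T}
\newcommand{\mf}{\mathsf m}
\newcommand{\pf}{\mathsf p}
\newcommand{\eps}{\varepsilon}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\en}[1]{\langle #1,dB\rangle}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\TV}{TV}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\prob}{Prob}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
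\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}

\begin{document}
\title{Space-time fluctuations of the\\ Robinson--Schensted--Knuth dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Robinson--Schensted--Knuth (RSK) correspondence turns independent Brownian motions into a Markov dynamics on interlacing arrays. Its global fluctuations have been known along space-like paths, where the process is determinantal. We determine them in the whole space-time. More generally, we prove a joint central limit theorem for the RSK shapes of all rectangles in one environment. The covariance is explicit, and at time-like separation it is not that of the Gaussian free field.

The proof uses an exact covariance formula for last passage percolation with many paths on a cylinder. This formula also shows that the optimal paths have the logarithmic excess of roughness predicted for disordered surfaces.
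\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Solvable growth models in one space dimension can often be lifted to Markov dynamics on two-dimensional interlacing arrays. One lift applies the RSK correspondence to a random input \cite{J00}, \cite{OC}. Another is the push-block dynamics of Borodin--Ferrari \cite{BF} and Warren \cite{War}. Borodin and Petrov \cite{BP} asked how the two are related, and placed both in one classification.

The two dynamics have the same law along \emph{space-like} paths, on which the level in the array decreases as time increases. There the correlations are determinantal, and the global fluctuations are those of a Gaussian free field \cite{BF}. The difference between the dynamics appears at \emph{time-like} separation, where no determinantal formula is available. For the push-block dynamics, Borodin and Ferrari proposed that a single free field governs all of space-time \cite[Conjecture 1.4]{BF}. For the RSK dynamics we know of no earlier result or conjecture identifying the limit.

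In this paper we find that limit for the Brownian RSK dynamics. It is a new Gaussian field, built from a sequence of white noises indexed by the Legendre polynomials. We now give the precise statements.

\paragraph{RSK dynamics.}
Let $B_i$, $i\in\Z$, be independent two-sided standard Brownian motions, with $B_i$ attached to line $i$. Consider a rectangle made of a time interval and $n$ consecutive lines. Let $k$ particles occupy distinct lines of the rectangle and jump upwards at arbitrary times, keeping their order. Each particle collects the increments of the line it occupies. Denote by $G_k$ the maximal total. The \emph{RSK shape} of the rectangle is $\la=(\la_1\ge\dots\ge\la_n)$, where $\la_k=G_k-G_{k-1}$. It is distributed as a GUE spectrum.

The shapes $\la^{(n)}(t)$ of the rectangles $[0,t]\times\{1,\dots,n\}$ form an interlacing array. Its evolution in $t$ is the \emph{RSK dynamics}. It is the diffusion limit of the row insertion dynamics of \cite[\S7]{BP}.

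\paragraph{Main result.}
Put $\Sf(\al)=(\al-\sin\al\cos\al)/\pi$ for $0\le\al\le\pi$. This is the mass which the semicircle law gives to $[2\cos\al,2]$. In a rectangle $D=[t_0,t_0+T]\times[x_0,x_0+N]$ we use the angular coordinates
\begin{equation}\label{angles}
t=t_0+T\,\Sf(\al),\qquad x=x_0+N\,\Sf(\be).
\end{equation}
For $\theta\in(0,\pi)$ define two functions on $D$:
\begin{equation}\label{profile}
r_{D,\theta}=\left[\frac12-\frac{\cos\theta-\cos\al\cos\be}{2\sin\al\sin\be}\right]_0^1,
\qquad
\mu_D=\sqrt{\frac TN}\,\frac{\sin\al}{\sin\be}.
\end{equation}
Here $[\,\cdot\,]_0^1$ means truncation to $[0,1]$. Thus $0<r_{D,\theta}<1$ exactly when $\al,\be,\theta$ are the sides of a spherical triangle.

Let $P_m$ be the Legendre polynomials, and let $R_m(r)=\int_0^rP_m(1-2s)\,ds$. Set
\begin{equation}\label{kernel}
\begin{gathered}
g_m(z)=g_m(1/z)=(m+1)z^m-mz^{m+1}\qquad(0<z\le1),\\
\Cf(r,r';z)=\sum_{m\ge0}g_m(z)R_m(r)R_m(r').
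\end{gathered}
\end{equation}
The series converges uniformly, because $0\le g_m\le1$ and $\sum(2m+1)R_m(r)^2=r$.

Dilate $D$ by a large factor $L$. The result has time length $LT$ and $n_L\sim LN$ lines. Let $G^L(D,\theta)$ be its value $G_k=\la_1+\dots+\la_k$ for $k=\lfloor n_L\Sf(\theta)\rfloor$.

\begin{theorem}\label{thm:main}
As $L\to\infty$, the variables $L^{-1}\big(G^L(D,\theta)-\E G^L(D,\theta)\big)$ converge, jointly for any finite set of pairs $(D,\theta)$, to a centered Gaussian field $\mathcal G$ with covariance
\begin{equation}\label{maincov}
\E\,\mathcal G(D,\theta)\mathcal G(D',\theta')=
\iint_{D\cap D'}\Cf\big(r_{D,\theta},\,r_{D',\theta'};\,\mu_D/\mu_{D'}\big)\,dt\,dx.
\end{equation}
Moreover, the probability that the optimal particles occupy line $\lceil Lx\rceil$ at time $Lt$ converges to $r_{D,\theta}(t,x)$ in $L^2(D)$.
\end{theorem}

No assumption is made on the relative position of the rectangles. Formula \eqref{maincov} can be written as
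\[
\mathcal G(D,\theta)=\sum_{m\ge0}\iint_DR_m(r_{D,\theta})\,W_m(dt\,dx;\mu_D).
\]
Here the $W_m(\cdot\,;\mu)$ are Gaussian noises, independent for different $m$, white in $(t,x)$, and with correlation $g_m(\mu/\mu')$ in the last argument.

\paragraph{Linear statistics.}
For polynomial statistics the series terminates. Let $\mathrm T_l$ and $\mathrm U_l$ be the Chebyshev polynomials, and $C_l^{(a)}$ the Gegenbauer polynomials. With $\la$ the shape of the dilated rectangle, set
\[
X^L_l(D)=\frac2l\sum_i\mathrm T_l\Big(\frac{\la_i}{2\sqrt{n_LLT}}\Big),\qquad
Y_{l,m}(\al)=2^mm!\sqrt{\frac{(l-m)!}{(l+m+1)!}}\,\sin^m\!\al\;C^{(m+1)}_{l-m}(\cos\al).
\]

\begin{corollary}\label{cor:cheb}
The variables $X_l^L(D)-\E X^L_l(D)$ converge jointly to centered Gaussian variables $X_l(D)$. For $l,l'\ge0$ the covariance of $X_{l+1}(D)$ and $X_{l'+1}(D')$ equals
\begin{equation}\label{chebcov}
\frac1{\sqrt{|D||D'|}}\iint_{D\cap D'}\sum_{m=0}^{\min(l,l')}
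g_m\Big(\frac{\mu_D}{\mu_{D'}}\Big)Y_{l,m}(\al)Y_{l,m}(\be)Y_{l',m}(\al')Y_{l',m}(\be')\,dt\,dx,
\end{equation}
where $\al',\be'$ are the angular coordinates in $D'$.
\end{corollary}

For $D=D'$ this is Johansson's central limit theorem for the GUE \cite{J98}, see Remark \ref{rmk:check}. For the time-like pair $D=[0,\Sf(a)]\times[0,\Sf(b)]$ and $D'=[0,1]^2$ we get, for example,
\[
\E X_1(D)X_2(D')=\frac{8\sin^3a\,\sin^3b}{9\pi^2\sqrt{\Sf(a)\Sf(b)}}.
\]
For the free field of \cite{BF}, and for corners of the Hermitian Brownian motion \cite{Bor}, the corresponding covariance is zero.

\paragraph{The cylinder.}
Roll $n$ lines into a cylinder, and charge a penalty $j>0$ whenever a particle passes from line $n$ to line $1$. Let $\Ef_{k,j}[0,T]$ be the maximal net gain of $k$ particles during $[0,T]$. Let $w_{k,j}[0,T]$ be the number of such passages in the optimal configuration. Denote by $\tau_0,\dots,\tau_{n-1}$ the orthonormal polynomials for the counting measure on $\{1,\dots,n\}$, and put $R_m^{(n)}(k)=\tau_m(1)+\dots+\tau_m(k)$.

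\begin{theorem}\label{thm:cyl}
For all $1\le k,k'\le n-1$ and $j,j'>0$, as $T\to\infty$,
\begin{align}
T^{-1}\,\E\,\Ef_{k,j}[0,T]&\to k(n-k)/j,\label{cylmean}\\
T^{-1}\Cov\big(\Ef_{k,j}[0,T],\Ef_{k',j'}[0,T]\big)&\to
\sum_{m=0}^{n-1}\frac{g_m(j/j')}{2m+1}R^{(n)}_m(k)R^{(n)}_m(k'),\label{cylcov}\\
T^{-1}\Var w_{k,j}[0,T]&\to V_k:=\frac1{j^2}\sum_{m=1}^{n-1}\frac{m(m+1)}{2m+1}R^{(n)}_m(k)^2.\label{cylwind}
\end{align}
For $j=\mu n$ one has $\frac1n\sum_kV_k=\big(\log n+O(1)\big)/(16\mu^2n)$.
\end{theorem}

The optimal paths are the level lines of a surface, and $w$ is its height increment along the cylinder. A surface with free field fluctuations would have $V_k$ of order $1/n$. The extra factor $\log n$ is the cylinder form of the \emph{super-roughness} predicted by Toner and DiVincenzo \cite{TD}.

\paragraph{Method.}
We show that, up to fluctuations of size $o(L)$, the quantity $G^L(D,\theta)$ is a sum of independent cylinder values, one for each tile of a fine partition of the rectangle. Gluing the cylinder maximizers along the profile \eqref{profile} gives a configuration whose value is within $o(L^2)$ of the maximum. This error is far larger than the fluctuations. The key point, Proposition \ref{prop:rigid}, is that such a crude estimate is enough. Its proof transfers a stability property from the GUE to the percolation problem, using only their equality in law for one rectangle.

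\paragraph{Earlier work.}
For a fixed number of paths, time-like correlations are described by the two-time law of Johansson \cite{J17}, the directed landscape of Dauvergne--Ortmann--Vir\'ag \cite{DOV}, and its extension by Dauvergne--Zhang \cite{DZ}. Theorem \ref{thm:main} is the counterpart of these results for a macroscopic number of paths. Global time-like fluctuations were computed for matrix corners by Borodin \cite{Bor}, for noncommutative models by Borodin--Bufetov \cite{BB} and Kuan \cite{Kuan}, and for a Gaussian degeneration of the $q$-Whittaker dynamics by Borodin--Corwin--Ferrari \cite{BCF}.

A variational principle for many increasing subsequences is due to Sj\"ostrand \cite{Sj}. Our Lemma \ref{lem:profile} parallels his treatment of the uniform square, which rests on a conjectural surface tension. The gluing in \S\ref{sec:flat} follows the usual arguments for random surfaces \cite{CKP}, \cite{She}. The link between near-maximizers and fluctuations is a theme of Chatterjee's book \cite{Cha}.

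On the cylinder we use rigged configurations \cite{KKR}, \cite{Sak}. The computation of the mean by a stationary carrier is from Kuniba--Lyu--Okado \cite{KLO}. Expanding the fermionic formula to second order is the standard device of the thermodynamic Bethe ansatz; see \cite{KMP} for two letters. Connections between carriers and cylindric networks appear in \cite{LPS}, \cite{Fri}. Emig and Kardar \cite{EK} computed cumulants for a related model by the replica method.

\paragraph{Scope.}
The proof uses continuity of the noise. Theorem \ref{thm:main} transfers to random words over $L$ letters at times exceeding $L^{3+\eps}$, see Remark \ref{rmk:words}. We do not prove it for words at times of order $L$, or for permutations. Nor do we prove the planar ($\log^2$) form of super-roughness.

The published results that we use are stated in Appendix \ref{app}.

\section{Near-maximizers. General formalism}

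\subsection{Height functions}

A \emph{height function} on $[t_0,t_1]\times\{n_0,\dots,n_1\}$ is a real function $u(t,i)$, nondecreasing in $t$, such that
\[
\eta^u(t,i):=u(t,i-1)-u(t,i)\in[0,1].
\]
Convex combinations, maxima and minima of height functions are again height functions. For $\psi(t,i)$ of bounded variation in $t$, we write
\[
\en\psi=\sum_i\int\psi(t,i)\,dB_i(t),\qquad\|\psi\|^2=\sum_i\int\psi(t,i)^2\,dt.
\]
The first integral is taken pathwise. Let $\TV(\psi)$ be the total variation in $t$, summed over the lines. Clearly,
\begin{equation}\label{tv}
\TV(\eta^u)\le2\sum\nolimits_i\big(u(t_1,i)-u(t_0,i)\big).
\end{equation}

Call $u$ \emph{admissible} if $u(\cdot,n_0)=k$ and $u(\cdot,n_1)=0$. An integer-valued admissible $u$ counts the particles above line $i$ in a $k$-particle configuration. Since $u=\int_0^1\lfloor u+s\rfloor ds$, the value $G_k$ is the maximum of $\en{\eta^u}$ over all real admissible $u$.

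\begin{lemma}\label{lem:noise}
Let $\psi$ be any random function with $|\psi|\le1$, on $n$ lines and a time interval of length $T\ge1$. Then for $0<h\le1$,
\[
\E|\en\psi|\le Ch^{-1}\big(nT\,\E\|\psi\|^2\big)^{1/2}+Ch\big(\E\TV(\psi)+n\big).
\]
\end{lemma}
\begin{proof}
Let $B_i^h$ interpolate $B_i$ linearly between the successive times at which $B_i$ has moved by $\pm h$. Then $|B_i-B_i^h|\le2h$. The reciprocal of the exit time from $[-1,1]$ is integrable, so Wald's identity gives $\E\int(\dot B_i^h)^2dt\le CT/h^2$. Apply the Cauchy--Schwarz inequality to the integral against $B^h$, and integrate by parts against $B-B^h$.
\end{proof}

In particular, if $\E\|\psi\|^2\le C\ga nT$ and $\E\TV(\psi)\le CnT$, then $\E|\en\psi|\le C'\ga^{1/4}nT$.

\subsection{Near-maximizers carry the fluctuations}

Let $(\mathcal F_t)$ be the filtration of the Brownian increments. For a random $\psi$, not necessarily adapted, put
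\[
J(\psi)=\sum_i\int\E\Big[\big(\E[\psi(t,i)\mid\mathcal F_t]\big)^2\Big]dt.
\]
This is a quadratic form, and $\|\E\psi\|^2\le J(\psi)\le\E\|\psi\|^2$.

All our optimization problems have the form $F=\max_u\big(\en{\eta^u}-\mathrm{cost}(u)\big)$, with a deterministic cost. Such an $F$ is convex and Lipschitz along the Cameron--Martin space. The density $\eta$ of any maximizer is a subgradient, so it equals the Malliavin derivative of $F$. In particular $\eta$ is almost surely unique. For two such problems the Clark--Ocone formula gives
\begin{equation}\label{CO}
\Var(F-F')=J(\eta-\eta').
\end{equation}

\begin{proposition}\label{prop:rigid}
Consider rectangles with $n\asymp L$ lines and time length $T\asymp L$. Let $\eta^*$ be the maximizing density for $G_k$. Suppose that a random admissible $u$ satisfies $\E\big[G_k-\en{\eta^u}\big]\le\ga L^2$ for all large $L$. Then
\[
\limsup_{L\to\infty}L^{-2}J(\eta^u-\eta^*)\le C\ga^{1/5}.
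\]
\end{proposition}

\begin{proof}
We may assume that $\ga$ is small. Let $\Lambda(\eps)=\log\E e^{\eps(G_k-\E G_k)}$. By \eqref{BD}, for $\eps$ of either sign,
\begin{equation}\label{Lambda}
\Lambda(\eps)=\sup_a\E\Big[\eps\Big(G_k\big(B+\eps{\textstyle\int}a\big)-G_k(B)\Big)-\frac{\eps^2}2\|a\|^2\Big],
\end{equation}
where $a$ runs over adapted processes. Note that $\sup_a\E[\langle\psi,a\rangle-\frac12\|a\|^2]=\frac12J(\psi)$.

\textbf{1.} Let $\eta$ be the density of any random admissible height function, and let $d(\eta)=\E[G_k-\en\eta]$. We have $G_k(B+\eps\int a)\ge\en\eta+\eps\langle\eta,a\rangle$. Hence, for $\eps>0$,
\[
\Lambda(\eps)\ge\tfrac12\eps^2J(\eta)-\eps d(\eta),\qquad
\Lambda(-\eps)\le\tfrac12\eps^2J(\eta)+\eps d(\eta).
\]
Apply the first inequality to $\eta^u$ and $\eta^*$, and the second to their average. The parallelogram law yields
\begin{equation}\label{parall}
J(\eta^u-\eta^*)\le8\eps^{-2}\big(\Lambda(\eps)-\Lambda(-\eps)\big)+8\eps^{-1}\ga L^2.
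\end{equation}

\textbf{2.} The function $\Lambda$ depends only on the law of $G_k$. By \S\ref{app:gue}, we may therefore replace $B$ in \eqref{Lambda} by a Hermitian Brownian motion with final value $H$, and replace $G_k$ by $F(H)=\max_{P'}\tr P'H$. The maximum is over orthogonal projections of rank $k$.

Let $P$ be the maximizer. For $\varrho>0$ let $\mathcal N$ be the number of eigenvalues of $H$ within $\varrho$ of $\la_k$. In an eigenbasis of $H$ put $d_i=|(P-P')_{ii}|\le1$. Then $\sum d_i=\|P-P'\|^2$ in the Hilbert--Schmidt norm, and
\[
\tr(P-P')H=\sum\nolimits_i|\la_i-\la_k|\,d_i\ge\varrho\big(\|P-P'\|^2-\mathcal N\big)_+.
\]
It follows that for every Hermitian $A$,
\[
0\le F(H+\eps A)-F(H)-\eps\tr PA\le|\eps|\sqrt{\mathcal N}\,\|A\|+\eps^2\|A\|^2/(4\varrho).
\]
Take $A=\int a\,dt$, so that $\|A\|^2\le T\|a\|^2$, and take $\varrho=|\eps|^{1/2}L$. By the semicircle law, $\E\mathcal N\le C|\eps|^{1/2}L$ for large $L$. The right-hand side then has expectation at most $C|\eps|^{5/4}(L^2+\E\|a\|^2)$. Regard $P$ as a process constant in time, so that $J(P)\le kT$. Now \eqref{Lambda} gives, for small $\eps$ of either sign,
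\[
\Lambda(\eps)=\tfrac12\eps^2\big(J(P)+O(|\eps|^{1/4}L^2)\big).
\]
Insert this into \eqref{parall} and choose $\eps=\ga^{4/5}$.
\end{proof}

\section{Last passage percolation on a cylinder}

\subsection{Setup}\label{sub:setup}

Fix $n$. A configuration of $k$ particles on the cylinder is a height function with $u(t,i+n)=u(t,i)-k$. Its winding is $w(u)=u(T,0)-u(0,0)$, and
\[
\Ef_{k,j}[0,T]=\max_u\big(\en{\eta^u}-jw(u)\big),
\]
where the lines of one period are counted. As before, real and integer height functions give the same maximum.

We have $\TV(\eta^u)\le2n(w(u)+k)$. So a change of $B$ by $\eps$ in the uniform norm changes $\en{\eta^u}$ by at most $2n\eps(w(u)+2k)$. Comparison with smooth paths shows that the maximum is finite and attained for every continuous $B$. It is convex in $j$, and jointly continuous in $(j,B)$.

Any position of the particles can be moved instantly to any other, with winding at most $k$. Hence $X=\Ef_{k,j}$ satisfies
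\begin{equation}\label{additive}
\big|X[t_1,t_3]-X[t_1,t_2]-X[t_2,t_3]\big|\le b
\end{equation}
with $b=jk$.

\begin{lemma}\label{lem:block}
Let $X[t_1,t_2]$ be a translation covariant function of the increments on $[t_1,t_2]$ of a Brownian motion or a random walk. Suppose that it is locally bounded in $L^2$ and satisfies \eqref{additive}. Then there are $e$ and $v$ such that
\[
|\E X[0,T]-eT|\le b,\qquad\Big|\sqrt{T^{-1}\Var X[0,T]}-\sqrt v\Big|\le Cb/\sqrt T,
\]
and $T^{-1/2}(X[0,T]-eT)$ is asymptotically normal with variance $v$.
\end{lemma}
\begin{proof}
The first claim follows from subadditivity. Split $[0,pT]$ into $p$ blocks, and subtract from $X[0,pT]$ the sum of the $p$ block values. Resampling one block changes this difference by at most $4b$. By the Efron--Stein inequality its variance is at most $Cb^2p$. The block values are i.i.d., and the remaining claims follow.
\end{proof}

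The lemma applies to linear combinations, so it also gives covariances and joint normality.

\subsection{Words and carriers}

A word over $\{1,\dots,n\}$ is an environment too: let $B_i$ count the letters $i$, with linear interpolation. Let $j$ be a positive integer. We use the carriers $C$ and the energy $H\in\{0,1\}$ of \S\ref{app:kkr}. A tableau is identified with its column reading word.

\begin{lemma}\label{lem:carrier}
Pass any initial $k\times j$ carrier through a word of length $M$, and let $Q$ be the sum of the energies. Then $|\Ef_{k,j}-(M-Q)|\le Cjk$.
\end{lemma}

\begin{proof}
\textbf{1.} We may allow particles to share a line, each letter being collected at most once. Indeed, lift such a configuration to an ordered sequence with $z_{a+k}=z_a+n$, and put $z'_a=\min_{a'\ge a}(z_{a'}-a'+a)$. The $z'_a$ are distinct and nondecreasing in time. They occupy every line occupied by the $z_a$, and the winding changes by at most $k$.

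\textbf{2.} For a word $v$ and $I=(i_1,\dots,i_k)\in\{1,\dots,n\}^k$, let $f_v(I)$ be the largest total length of $k$ disjoint weakly increasing subsequences of $v$, the $a$th of which uses only letters $\le i_a$. This quantity depends only on the Knuth class of $v$. To see this, append to $v$ very long constant blocks of $k$ distinct new letters, lying just above the $i_a$ and arranged in decreasing order, and apply Greene's theorem \cite{Gre}.

Define
\[
\cl f(I)=\max_{I'}\big(f(I')-j\,\#\{a:i'_a>i_a\}\big).
\]
When a letter $b$ is read, the value function $V$ of the cylinder problem becomes $\cl(V+1_{b\in I})$. If $V=f_C$, the result is $\cl f_{Cb}=\cl f_{b'C'}$. We claim that
\begin{equation}\label{step}
\cl f_{b'C'}=f_{C'}+1-H.
\end{equation}
Since $0\le f_C\le jk$, iterating \eqref{step} proves the lemma. Note that $\cl f_{C'}=f_{C'}$, because a weakly increasing subsequence of $C'$ has length at most $j$.

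\textbf{3.} Suppose $H=1$. Then $b'$ exceeds all $k$ entries of the first column of $C'$. A family using $b'$ misses one of these entries, which can replace $b'$. So $f_{b'C'}=f_{C'}$, and \eqref{step} holds.

\textbf{4.} Suppose $H=0$. Then $b'$ is at most the bottom entry of the first column. The inequality $\le$ in \eqref{step} is clear. We prove $\ge$ at $I$ by downward induction on $f_{C'}(I)$.

Among the optimal families for $f_{C'}(I)$, choose one with the most steps between horizontally adjacent cells. Every nonempty subsequence in it starts in the first column. Otherwise, by optimality, the cell to the left of its start belongs to another subsequence. Transferring the initial segment of that subsequence, up to this cell, would create one more horizontal step.

If all $k$ subsequences are nonempty, one of them starts at the bottom of the first column. We prefix $b'$ to it and are done.

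If the $a$th subsequence is empty, let $I'$ be $I$ with $i_a$ replaced by $n$. It suffices to show that
\begin{equation}\label{augment}
f_{C'}(I')\ge f_{C'}(I)+j,
\end{equation}
for then $\cl f_{b'C'}(I)\ge\cl f_{b'C'}(I')-j\ge f_{C'}(I)+1$ by induction.

Record the other subsequences as nondecreasing functions of the column number, and sort them pointwise as $z_1\le\dots\le z_{k-1}$. Let $c_1<\dots<c_k$ be the rows of $C'$. Say that a function covers a cell if, in that column, it equals the entry of the cell. Put
\[
z'_a=\min(z_a,c_a),\quad z''_a=\max(z_a,c_a)\quad(a<k),\qquad z'_k=c_k.
\]
Each cell is covered by the family $z'$ or by the family $z''$. A cell covered by $z$ is covered by both, as one checks from $z_{a'}=c_a$ in the three cases $a'<a$, $a'=a$, $a'>a$. The family $z''$ covers at most $j(k-1)$ cells. So $z'$ covers at least $f_{C'}(I)+j$ cells. It respects the bounds $I'$, which proves \eqref{augment}.
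\end{proof}

\subsection{An equation for the covariance}

Let the letters be independent and uniform. The map $(C,b)\mapsto(b',C')$ is a bijection, so the uniform carrier is stationary. By the hook-content formula, the shape $(j+1,j^{k-1})$ has probability $\frac{k(n+j)}{n(k+j)}$. Thus $Q(k,j)/M$ tends to $q(k,j)=\frac{j(n-k)}{n(k+j)}$.

Write $\Delta_k,\Delta_j$ for second differences. With $s=k+j$, we have
\begin{equation}\label{mp}
\bar\mf:=-\Delta_jq=\frac{2k(n-k)}{ns(s^2-1)},\qquad
\bar\pf:=\Delta_kq=\frac{2j(n+j)}{ns(s^2-1)}.
\end{equation}
For functions of $(k,j)$ vanishing at $k=0$, $k=n$ and $j=0$, define
\[
\mathcal H(z,\psi)=\sum_{k=1}^{n-1}\sum_{j\ge1}\frac{\bar\pf}{\bar\mf(\bar\pf+\bar\mf)}
\Big(\Delta_jz+\frac{\bar\mf}{\bar\pf}\Delta_kz\Big)
\Big(\Delta_j\psi+\frac{\bar\mf}{\bar\pf}\Delta_k\psi\Big).
\]
Let $\Sigma^{\rm w}(a,a')$ be the limiting covariance per letter of $\Ef_a$ and $\Ef_{a'}$, where $a=(k,j)$. Changing one letter changes $\Ef_a$ by at most $1$, so $|\Sigma^{\rm w}|\le1$.

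\begin{proposition}\label{prop:ward}
For every finitely supported $\psi$, we have $\mathcal H\big(\Sigma^{\rm w}(\cdot,a'),\psi\big)=\psi(a')$.
\end{proposition}

\begin{proof}
Let $\psi=e_a$ be the indicator of one point. Give the letters probabilities $\pi_1<\dots<\pi_n$ close to $1/n$. Define $q,\bar\mf,\bar\pf,\mathcal H,\Sigma^{\rm w}$ accordingly, with $\bar\mf=-\Delta_jq$ and $\bar\pf=\Delta_kq$. By Lemma \ref{lem:block} they are continuous in $\pi$. So it suffices to treat such $\pi$, and the finitely many values of $\bar\mf,\bar\pf$ involved are positive.

Condition on the word being a ballot word. This event has probability bounded below, and it is approximated by events depending on a bounded number of initial letters. Hence under the conditioning $Z=(Q-Mq)/\sqrt M$ still converges to the Gaussian field with covariance $\Sigma^{\rm w}$.

Add $\lfloor h\sqrt M\rfloor$ to the single coordinate $Q(a)$. The letter counts do not change. By \eqref{KKR}, the conditional probability of the array $Q$ changes only through at most five binomial coefficients. The second differential of $(\pf+\mf)\log(\pf+\mf)-\pf\log\pf-\mf\log\mf$ is
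\[
-\frac{(\pf\,d\mf-\mf\,d\pf)^2}{\pf\,\mf\,(\pf+\mf)}.
\]
So by Stirling's formula the probability is multiplied by
\[
\exp\Big(\kappa\lfloor h\sqrt M\rfloor-h\mathcal H(Z,e_a)-\tfrac12h^2\mathcal H(e_a,e_a)+o(1)\Big),
\]
where $\kappa$ is a constant. This holds uniformly when the relevant coordinates of $Z$ are bounded.

Total probability is bounded and $h$ may have either sign, so $\kappa=0$. In the limit, tilting the law of $Z$ by $e^{-h\mathcal H(Z,e_a)}$ therefore shifts it by $-he_a$. For a Gaussian field this means that $\Cov(Z(a'),\mathcal H(Z,e_a))=e_a(a')$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:cyl}}

\textbf{1. Brownian limit.} Let $\bar B=n^{-1}\sum B_i$ and $B_i^0=B_i-\bar B$. Then $\Ef_{k,j}(B)=\Ef_{k,j}(B^0)+k\bar B(T)$, and the two summands are independent. The second gives the term $m=0$ of \eqref{cylcov}. Let $\Sigma^0$ be the covariance per unit time of the first.

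Take a uniform word of length $nK^2T$ and the penalty $\lfloor Kx\rfloor$. By Donsker's theorem and \S\ref{sub:setup}, $K^{-1}(\Ef-kK^2T)$ converges in law to $\Ef_{k,x}(B^0)$ as $K\to\infty$. The bounded differences inequality gives convergence of moments. After division by $K$, the constant in \eqref{additive} is uniform in $K$. So Lemma \ref{lem:block} lets us interchange the limits in $K$ and $T$.

Since $1-q(k,j)=\frac kn+\frac{k(n-k)}{n(k+j)}$, we obtain \eqref{cylmean}. We also see that $\Sigma^0$ is bounded and continuous, and is the pointwise limit of $n\Sigma^{\rm w}$.

\textbf{2. Covariance.} Apply Proposition \ref{prop:ward} to $\psi(k,j/K)$, where $\psi(k,\cdot)\in C_c^\infty(0,\infty)$. Sum by parts to move all differences onto $\psi$, and use \eqref{mp}. In the limit, $z=\Sigma^0(\cdot,(k',x'))$ satisfies, in the sense of distributions,
\begin{equation}\label{pde}
\sum_{k=1}^{n-1}\int_0^\infty\frac{x^3}{2k(n-k)}\,(\mathcal Dz)(\mathcal D\psi)\,dx=\psi(k',x'),
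\qquad\mathcal D=\partial_x^2+\frac{k(n-k)}{x^2}\Delta_k.
\end{equation}
Expand $z=\sum_{m=1}^{n-1}R^{(n)}_m(k)z_m(y)$, where $y=\log x$. By \eqref{eigen}, $x^2\mathcal D$ acts on the $m$th component as $(\partial_y+m)(\partial_y-m-1)$. Thus \eqref{pde} becomes
\[
(\partial_y^2-m^2)\big(\partial_y^2-(m+1)^2\big)z_m=2m(m+1)R^{(n)}_m(k')\,\delta_{\log x'}.
\]
The only bounded solution is $z_m=g_m(x/x')R_m^{(n)}(k')/(2m+1)$. This proves \eqref{cylcov}.

\textbf{3. Winding.} The maximizing density is almost surely unique, hence so is the winding. It equals $-\partial_j\Ef_{k,j}$.

Let $u$ be an integer maximizer on an interval, and $u'$ one on a subinterval $I$. We claim that their windings on $I$ differ by at most $2k$. Suppose that $u$ winds more than this; the other case is symmetric. Then for some integer $p$, the function $\chi=1_{u-u'>p}$ is identically $0$ at the start of $I$ and identically $1$ at its end. Extend $\chi$ by these values. Both $u-\chi$ and $u'+\chi$ are height functions, and the sum of their net gains is unchanged. So $u-\chi$ is a maximizer with a different winding, a contradiction.

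Hence $w_{k,j}$ satisfies \eqref{additive} with $b=4k$. By Lemma \ref{lem:block}, the covariance per unit time of $w_{k,j}$ and $w_{k,j'}$ converges locally uniformly to a continuous function of $(j,j')$. This function is then the mixed derivative of \eqref{cylcov}. Since $g_m(e^y)=1-\frac12m(m+1)y^2+O(|y|^3)$, we get \eqref{cylwind}.

Finally, \eqref{normR} gives $\sum_kR^{(n)}_m(k)^2=\frac{n^2}{8m^2}(1+O(1/m))+O(1)$. The last assertion of the theorem follows by summing over $m$. \qed

\section{Flatness of the cylinder maximizers}\label{sec:flat}

A \emph{slope} is a pair $s=(c,r)\in[0,\infty)\times[0,1]$. It corresponds to the linear height function $ct-ri$. Put
\[
\sigma(s)=2\sqrt{c\,r(1-r)}=\inf_{\mu>0}\Big(\frac{r(1-r)}\mu+\mu c\Big).
\]
An \emph{$\ell$-box} has $\ell$ lines and time length $\ell$. We call $u$ \emph{$(s,\eps)$-flat} on it if $|u(t,i)-ct+ri-u_0|\le\eps\ell$ for some constant $u_0$.

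\subsection{Gluing}

\begin{lemma}\label{lem:glue}
Let $u,\bar u$ be height functions on an $\ell$-box. Suppose that $\partial_t\bar u\ge\delta$, $\delta\le\eta^{\bar u}\le1-\delta$, and $|u-\bar u|\le\eps\ell$. Then there is a height function $\tilde u$, equal to $\bar u$ on the boundary, with
\[
\|\eta^{\tilde u}-\eta^u\|^2\le C(\eps/\delta+1/\ell)\ell^2.
\]
\end{lemma}
\begin{proof}
Let $d$ be the distance to the boundary. Then $\bar u\pm\delta d$ are height functions. Let $\tilde u$ be the pointwise median of these two and $u$. It equals $u$ wherever $d\ge\eps\ell/\delta$.
\end{proof}

Let $\mathcal M_\ell(s,\eps)$ be the maximum of $\en{\eta^u}$ over $(s,\eps)$-flat $u$ on an $\ell$-box. By \eqref{CO}, its variance is at most $\ell^2$.

\begin{lemma}\label{lem:upper}
For every slope $s$ and $\ga>0$ there is $\eps>0$ such that $\E\mathcal M_\ell(s,\eps)\le(\sigma(s)+\ga)\ell^2$ for all large $\ell$.
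\end{lemma}
\begin{proof}
Replace the maximizer $u$ by $(1-\delta)u+\delta(t-i/2)$. This function is flat with slope $s'=(1-\delta)s+\delta(1,\frac12)$. By Lemma \ref{lem:glue}, glue it to a linear height function of slope $(c',r')=s'+O(1/\ell)$ with $r'\ell\in\Z$. Take first $\delta$ and then $\eps$ small. By \eqref{tv} and Lemma \ref{lem:noise}, the expected value of $\en\eta$ changes by at most $\ga\ell^2/2$.

Now concatenate independent copies in time. This gives a configuration of $r'\ell$ particles on a cylinder with $\ell$ lines, with winding $c'$ per unit time. By \eqref{cylmean} with $j=\mu\ell$, the expected value per box is at most $\ell^2(r'(1-r')/\mu+\mu c')$. Optimize over $\mu$ and use the continuity of $\sigma$.
\end{proof}

\subsection{Tiles}

A \emph{tile} has $n$ lines and time length $\Tf$. Given $0<r<1$ and $\mu>0$, consider on it the cylinder problem with $k=\lfloor rn\rfloor$ and $j=\mu n$, with the extra constraint that $u(\Tf,\cdot)-u(0,\cdot)$ is constant. Call its value $\Ef^\circ(r,\mu)$. It differs from $\Ef_{k,j}[0,\Tf]$ by at most $jk$.

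The maximizer is determined, up to a constant, by its density and the minimality of its winding. Hence its increments are stationary under translations of the torus.

\begin{proposition}\label{prop:tiles}
Fix finitely many pairs $(r,\mu)$, and put $s=(c,r)$ with $c=r(1-r)/\mu^2$. For every $\eps>0$ there are integers $\ell\ge1/\eps$ and $n,\Tf\ge\ell/\eps$ with the following properties.
\begin{enumerate}
\item For each maximizer, $k/n$, $\E w/\Tf$ and $\E\en\eta/(n\Tf)$ are within $\eps$ of $r$, $c$ and $\sigma(s)$.
\item $\Cov\big(\Ef^\circ(r,\mu),\Ef^\circ(r',\mu')\big)/(n\Tf)$ is within $\eps$ of $\Cf(r,r';\mu/\mu')$.
\item Each maximizer is $(s,\eps)$-flat on any given $\ell$-box with probability at least $1-\eps$.
\end{enumerate}
\end{proposition}

\begin{proof}
By \eqref{cylmean} and convexity in $j$, we have $\E w/\Tf\to k(n-k)/j^2$ and $\E\en\eta/\Tf\to2k(n-k)/j$ as $\Tf\to\infty$.

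As $n\to\infty$, $n^{-1/2}R_m^{(n)}(k)$ tends to $(-1)^m\sqrt{2m+1}\,R_m(r)$. Also $\sum_mR^{(n)}_m(k)^2=k$, which controls the tail of the sum in \eqref{cylcov}. Hence that sum, divided by $n$, tends to $\Cf$. We may thus choose $\Tf=\Tf_n\ge n$ so that the errors in the first two claims tend to zero.

Let $u_n$ be the maximizer. Along a subsequence, the array $u_n-u_n(0,0)$ on $\Z^2$ converges in law to an array $u_\infty$ with stationary integrable increments. By Birkhoff's theorem the limits
\[
c_\infty=\lim u_\infty(t,0)/t,\qquad r_\infty=-\lim u_\infty(0,i)/i
\]
exist. Since unit increments are tight, both limits are invariant under both shifts. We have $\E r_\infty=r$, and $\E c_\infty\le c$ by Fatou's lemma. Put $S=(c_\infty,r_\infty)$. By stationarity and monotonicity in each variable, for every $\eps'>0$ the array $u_\infty$ is $(S,\eps')$-flat on the $\ell$-box with probability tending to one as $\ell\to\infty$. It remains to show that $S=s$.

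Fix $\ga>0$. Choose finitely many slopes $s_a$, numbers $\eps_a$ as in Lemma \ref{lem:upper}, and disjoint continuity sets $A_a$ for the law of $S$, such that:
\begin{itemize}
\item $A_a$ lies within $\eps_a/4$ of $s_a$, and $|\sigma-\sigma(s_a)|\le\ga$ on $A_a$;
\item $\sum_a\prob(S\in A_a)\ge1-\ga$.
\end{itemize}
Let $\mathcal E_a$ be the event that the slope of $u_n$, measured along two sides of the box, lies in $A_a$, and that $u_n$ is $(s_a,\eps_a)$-flat. Then $\prob(\mathcal E_a)\to\prob(S\in A_a)$ as $n\to\infty$ and then $\ell\to\infty$.

On $\mathcal E_a$, the contribution of the box to $\en\eta$ is at most $\mathcal M_\ell(s_a,\eps_a)$, whose standard deviation is at most $\ell$. Off these events, its expectation is at most $C\ga^{1/4}\ell^2$ by Lemma \ref{lem:noise}. By stationarity, the total expected contribution is $(\sigma(s)+o(1))\ell^2$. Letting $\ga\to0$, we obtain
\[
\sigma(s)\le\E\sigma(S)\le2\sqrt{\E c_\infty\;\E r_\infty(1-r_\infty)}\le2\sqrt{c\,\big(r(1-r)-\Var r_\infty\big)}.
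\]
Equality must hold throughout, so $S=s$ almost surely. Take a common subsequence for all the pairs, then $\ell$ large, and then $n$ large.
\end{proof}

\section{Rectangles}

\subsection{The optimal profile}

Fix $(D,\theta)$. Write $r=r_{D,\theta}$, $\mu=\mu_D$, and $c=r(1-r)/\mu^2$. Call $\{0<r<1\}$ the \emph{liquid region}.

\begin{lemma}\label{lem:profile}
The function $\mathsf u(t,x)=\int_x^{x_0+N}r(t,x')\,dx'$ is nondecreasing in $t$, with $\partial_t\mathsf u=c$. Moreover, $\mathsf u(t,x_0)=N\Sf(\theta)$, and
\begin{equation}\label{action}
\iint_D\sigma(c,r)\,dt\,dx=\frac4{3\pi}N^{3/2}T^{1/2}\sin^3\theta.
\end{equation}
\end{lemma}

\begin{proof}
By scaling, let $D=[0,1]^2$. Then $dt=\frac2\pi\sin^2\al\,d\al$ and $dx=\frac2\pi\sin^2\be\,d\be$. Put $v=\cos\be-\cos\al\cos\theta$. The liquid region is $|v|<\sin\al\sin\theta$, and there
\[
c=\frac{\sin^2\al\sin^2\theta-v^2}{4\sin^4\al},\qquad
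\partial_xc=\frac{\pi v}{4\sin^4\al\,\sin\be}=-\partial_tr.
\]
Outside it, $c=0$ and $r$ is locally constant. Both functions are locally Lipschitz in the open square. For $\al\ne\theta,\pi-\theta$, the section of the liquid region stays away from $x=0$ and $x=1$. Hence $\partial_t\mathsf u=c$ for all but at most two values of $t$. Since $\mathsf u$ is continuous, it is nondecreasing, and $\mathsf u(t,0)$ is constant. This constant is $\Sf(\theta)$, because $r\to1_{\be<\theta}$ as $\al\to0$.

Finally, $\sigma=2c\mu$, so
\[
\int_0^1\sigma\,dx=\frac1{\pi\sin^3\al}\int\big(\sin^2\al\sin^2\theta-v^2\big)_+dv=\frac{4\sin^3\theta}{3\pi}.\qedhere
\]
\end{proof}

The right-hand side of \eqref{action} equals $\lim L^{-2}\E G^L(D,\theta)$, see \eqref{lln}. So we do not need a variational principle to know that this profile is optimal.

\subsection{Proof of Theorem \ref{thm:main}}

Fix finitely many pairs $p=(D,\theta)$ and a number $\ga\in(0,1)$. Constants $C$ below do not depend on $\ga$, and all estimates are for large $L$.

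\textbf{1. Choice of scales.} For each $p$ choose a compact subset $\mathcal K_p$ of the liquid region, such that the integral of $1+\sigma$ over the rest of that region is at most $\ga$. Choose $\delta\in(0,1)$ with $c,r,1-r\ge2\delta$ on a compact neighborhood of $\mathcal K_p$. Put $\eps=\ga\delta$.

Cut the plane into equal squares, and call a square \emph{active for $p$} if it meets $\mathcal K_p$. Take the squares so small that the active ones lie in the above neighborhood. We also require that $c$, $r$, $\sigma$ and the integrands in \eqref{maincov} vary by at most $\eps$ on each square active for the pairs concerned.

Apply Proposition \ref{prop:tiles} to the values of $(r,\mu)$ at the centers of the active squares. This gives $\ell$, $n$ and $\Tf$, which do not depend on $L$. Partition the environment into tiles. A tile is \emph{active for $p$} if it lies in a dilated active square. The tiles cut by boundaries of dilated squares have total area $O(L)$.

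\textbf{2. The approximation.} Let $\bar u$ be the dilation of $\mathsf u$ to the discrete rectangle, with $N$ and $\theta$ adjusted by $O(1/L)$ so that $\bar u$ is admissible. Define
\[
\Psi_p=\sum_{\text{active tiles}}\Ef^\circ(r,\mu)+\en{\eta^{\bar u}1_{\text{rest}}}.
\]
Here each tile uses its own Brownian increments and the parameters of its square, and ``rest'' is the remainder of the rectangle.

The Malliavin derivative $\hat\eta$ of $\Psi_p$ is the maximizing density on each active tile, and $\eta^{\bar u}$ on the rest. The rest contributes zero to $\E\en{\hat\eta}$. So Proposition \ref{prop:tiles}(1), \eqref{action} and \eqref{lln} give
\begin{equation}\label{hat}
\E\en{\hat\eta}\ge\E G^L(D,\theta)-C\ga L^2,\qquad\E\TV(\hat\eta)\le CL^2.
\end{equation}
The second bound uses \eqref{tv} and $\iint_Dc\le N^2$.

\textbf{3. Gluing.} Divide each active tile into $\ell$-boxes, leaving over a fraction $O(\eps)$. On each box where the tile maximizer is flat, shift it by a constant and glue it to $\bar u$ by Lemma \ref{lem:glue}. Everywhere else keep $\bar u$. This produces a random admissible $u$. By Proposition \ref{prop:tiles}(3),
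\[
\E\|\eta^u-\hat\eta\|^2\le C(\eps/\delta)L^2=C\ga L^2.
\]
Every admissible $u$ has $\TV(\eta^u)\le CL^2$. So Lemma \ref{lem:noise} and \eqref{hat} give
\[
\E\big[G^L(D,\theta)-\en{\eta^u}\big]\le C\ga^{1/4}L^2.
\]
By \eqref{CO} and Proposition \ref{prop:rigid},
\begin{equation}\label{approx}
\Var\big(G^L(D,\theta)-\Psi_p\big)=J(\eta^*-\hat\eta)\le C\ga^{1/20}L^2.
\end{equation}

\textbf{4. The limit.} The vector $(\Psi_p)_p$ is a sum of independent contributions from the tiles, with uniformly bounded centered third moments. After centering and division by $L$, it is therefore asymptotically Gaussian. Consider its covariance for two pairs $p,p'$.

A tile active for both contributes $\Cf(r,r';\mu/\mu')+O(\eps)$ per unit area, by Proposition \ref{prop:tiles}(2). Suppose a tile is not active for $p'$. Then its contribution to $\Psi_{p'}$ is a Wiener integral of a deterministic function. By Gaussian integration by parts, the covariance per unit area is $rr'+O(\eps)$. This agrees with $\Cf$ when $r'\in\{0,1\}$, since $R_m(0)=R_m(1)=0$ for $m\ge1$. The remaining tiles have area at most $C\ga L^2$, and $|\Cf|\le1$.

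So $L^{-2}\Cov(\Psi_p,\Psi_{p'})$ is within $C\ga$ of \eqref{maincov}. Combining this with \eqref{approx} and letting $\ga\to0$ proves the convergence to $\mathcal G$.

The last assertion of the theorem also follows from \eqref{approx}, because $\|\E\eta^*-\E\hat\eta\|^2\le J(\eta^*-\hat\eta)$. \qed

\subsection{Proof of Corollary \ref{cor:cheb}}

Let $\Sf(\theta_i)=i/n_L$. By Taylor's formula and \eqref{dal}, up to an error tending to zero in $L^1$,
\[
X^L_{l+1}(D)-\E X^L_{l+1}(D)=\frac1{L\sqrt{|D|}}\sum_i\mathrm U_l(\cos\theta_i)(\la_i-\E\la_i).
\]
The Poincar\'e inequality for the GUE gives $\Var(G_k-G_{k'})\le|k-k'|LT$. So we may sum by parts and approximate by Riemann sums. By Theorem \ref{thm:main}, the joint limit is
\[
X_{l+1}(D)=|D|^{-1/2}\int_0^\pi\mathrm U_l(\cos\theta)\,d_\theta\mathcal G(D,\theta).
\]
At a fixed point of $D$, $\mu_D$ does not depend on $\theta$, while $r=r_{D,\theta}$ increases from $0$ to $1$. By \eqref{profile} and \eqref{addition},
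\[
\int_0^\pi\mathrm U_l(\cos\theta)\,d_\theta R_m(r)
=\int_0^1\mathrm U_l\big(\cos\al\cos\be+(1-2r)\sin\al\sin\be\big)P_m(1-2r)\,dr
=Y_{l,m}(\al)Y_{l,m}(\be)
\]
for $m\le l$. The integral vanishes for $m>l$. Inserting this into \eqref{maincov} gives \eqref{chebcov}. \qed

\begin{remark}[Comparison with known covariances]\label{rmk:check}
No covariance of the GUE was used above, so the known ones give an independent test.

For $D=D'$, the relation $\int Y_{l,m}Y_{l',m}\,d\Sf=\delta_{ll'}/(l+1)$ turns \eqref{chebcov} into $\delta_{ll'}/(l+1)$. This agrees with \cite{J98}.

Next take the space-like pair $D=[0,T]\times[0,1]$ and $D'=[0,1]^2$, with $T<1$. Then $z=\mu_D/\mu_{D'}=\sqrt T\sin\al/\sin\al'\le1$, and $d\al'/d\al=z^2$. Formula \eqref{chebcov} gives
\[
\E X_2(D)X_2(D')=\frac{\sqrt T}2\int\Big(2\cos\al\cos\al'+\frac23(2z-z^2)\sin\al\sin\al'\Big)d\Sf(\al)=\frac T2,
\]
since the first term cancels the term with $z^2$ after integration by parts. This is the value for the Dyson Brownian motion.
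\end{remark}

\begin{remark}[Random words]\label{rmk:words}
Let the letters arrive by independent Poisson processes of rate $K^2$, as in the row insertion dynamics of \cite{BP}. By Greene's theorem, the sum of the first $k$ rows of the shape is $G_k$ computed in this environment.

By \cite{KMT}, the centered Poisson processes divided by $K$ can be coupled with the $B_i$, with expected uniform error $O(K^{-1}\log(KL))$ on our rectangles. By \eqref{tv}, the resulting error in $G_k$ is $O(L^2K^{-1}\log(KL))$. Hence Theorem \ref{thm:main} gives the fluctuations for words, with normalization $KL$, whenever $K\ge L^{1+\eps}$.
\end{remark}

\appendix

\section{Background results}\label{app}

\subsection{Gaussian analysis}

Let $B$ be a finite-dimensional Brownian motion, and let $F$ be Lipschitz along the Cameron--Martin space. The Clark--Ocone formula \cite{Nua} states that $F-\E F=\int\E[D_tF\mid\mathcal F_t]\,dB_t$. The Bou\'e--Dupuis formula \cite{BD} (see \cite{Ust} for unbounded $F$) states that
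\begin{equation}\label{BD}
\log\E e^{F(B)}=\sup_a\E\Big[F\big(B+{\textstyle\int}a\big)-\tfrac12\|a\|^2\Big].
\end{equation}
The supremum is over adapted square integrable $a$.

\subsection{The GUE}\label{app:gue}

For one rectangle with $n$ lines and time length $T$, the shape $\la$ has the law of the spectrum of $H_T$ \cite{BJ}, \cite{OY}, \cite{OC}. Here $H$ is the standard Brownian motion on $n\times n$ Hermitian matrices with the Hilbert--Schmidt norm. The semicircle law then gives, for $D$ as in \eqref{angles},
\begin{equation}\label{lln}
L^{-2}\E G^L(D,\theta)\to N^{3/2}T^{1/2}\int_0^\theta2\cos\al\,d\Sf(\al)=\frac4{3\pi}N^{3/2}T^{1/2}\sin^3\theta.
\end{equation}
With $\Sf(\theta_i)=i/n$, Dallaporta's bounds \cite{Dal} give
\begin{equation}\label{dal}
\E\sum\nolimits_i\big(\la_i/\sqrt{nT}-2\cos\theta_i\big)^2\le Cn^{-1}\log n.
\end{equation}

\subsection{Carriers and rigged configurations}\label{app:kkr}

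A \emph{$k\times j$ carrier} is a semistandard tableau over $\{1,\dots,n\}$ with $k$ rows of length $j$. For a carrier $C$ and a letter $b$, there is a unique pair $(b',C')$ of a letter and a carrier such that $Cb$ is Knuth equivalent to $b'C'$. This correspondence is a bijection, the combinatorial $R$-matrix. The common product has shape $(j+1,j^{k-1})$ or $(j^k,1)$. Its \emph{energy} is $H=0$ in the first case and $H=1$ in the second. Passing a carrier through a word means iterating $C\mapsto C'$ along the letters.

A \emph{ballot word} is one in which every prefix has at least as many letters $i+1$ as letters $i$, for all $i$. (This reverses the usual order of the alphabet.) For a ballot word of length $M$, let $Q(k,j)$ be the sum of the energies of the carrier whose columns all start as $\{n-k+1,\dots,n\}$. Put $Q(0,j)=M$ for $j\ge1$, and $Q(n,j)=Q(k,0)=0$.

By Sakamoto \cite{Sak}, $Q(k,j)=\sum_i\min(j,\nu_i^{(k)})$, where the partitions $\nu^{(1)},\dots,\nu^{(n-1)}$ form the Kerov--Kirillov--Reshetikhin configuration of the word. The size $|\nu^{(k)}|$ is the number of letters $\le n-k$.

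Set $\mf=-\Delta_jQ$ and $\pf=\Delta_kQ$. By \cite{KKR}, a tuple of partitions occurs exactly when $\pf\ge0$ everywhere. The number of ballot words giving it is then
\begin{equation}\label{KKR}
\prod_{k=1}^{n-1}\prod_{j\ge1}\binom{\pf(k,j)+\mf(k,j)}{\mf(k,j)}.
\end{equation}
Both facts are also recalled in \cite{KLO}.

\subsection{Orthogonal polynomials}

The operator $k(n-k)\Delta_k$ acts on functions vanishing at $0$ and $n$. It is symmetric for the weight $1/(k(n-k))$, and it preserves the degree of polynomials. By summation by parts, the increments of its eigenfunctions are the $\tau_m$. Thus, for $m,m'\ge1$,
\begin{equation}\label{eigen}
k(n-k)\Delta_kR^{(n)}_m=-m(m+1)R_m^{(n)},\qquad
\sum_{k=1}^{n-1}\frac{R^{(n)}_m(k)R^{(n)}_{m'}(k)}{k(n-k)}=\frac{\delta_{mm'}}{m(m+1)}.
\end{equation}

The ratio of the leading coefficients of $\tau_{m-1}$ and $\tau_m$ is $mb_m$, where $b_m^2=\frac{n^2-m^2}{4(4m^2-1)}$. Another summation by parts gives $\frac12\big(R_m^{(n)}(k)+R_m^{(n)}(k-1)\big)=b_{m+1}\tau_{m+1}(k)-b_m\tau_{m-1}(k)$. Therefore
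\begin{equation}\label{normR}
\sum\nolimits_kR^{(n)}_m(k)^2=b_m^2+b_{m+1}^2+\tfrac14\qquad(1\le m\le n-1).
\end{equation}

Finally, Gegenbauer's addition formula \cite[Ch.~9]{AAR} reads
\begin{equation}\label{addition}
\mathrm U_l(\cos\al\cos\be+y\sin\al\sin\be)=\sum_{m=0}^l(2m+1)Y_{l,m}(\al)Y_{l,m}(\be)P_m(y).
\end{equation}

\end{document}
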